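\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
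\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title{Resonant dynamical quantum groups and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

{\bf 1.} Dynamical quantum groups go back to Felder's work of 1994 \cite{F}.
Etingof and Varchenko \cite{EV1} obtained them from $U_q(\g)$ by tensoring
finite dimensional modules with Verma modules. The highest weight of the Verma
module is the dynamical parameter, and the construction has poles where this
weight is resonant.

In 2000, Etingof and Nikshych \cite{EN} carried the theory over to roots of unity.
They constructed finite dimensional weak Hopf algebras which, unlike small quantum
groups, are {\em self-dual}: the $R$-matrix identifies $H^*$ with $H^{op}$.
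Their parameter has to be generic, and the representation category is always
that of the small quantum group.

The most resonant value of the parameter had been understood earlier. There the
poles are avoided by confining the dynamical variable to an alcove. This gives
the restricted face models of \cite{JMO} (see also \cite{AF}), the fusion categories of
\cite{AP}, and the semisimple weak Hopf algebras of Hayashi \cite{Ha}.

In 2025, Coulembier, Etingof and Ostrik \cite{CEO} found a different source of
finite braided tensor categories. To each distinguished nilpotent element
$e\in\g$ they attached a category $\cC(\g,e,\ell,q)$, defined abstractly as the
abelian envelope of a quotient of the category of tilting modules. In 2026, Ostrik
and Utiralova \cite{OU} proved that the simplest non-semisimple example, in type
$G_2$, yields a modular category which is not Witt equivalent to any semisimple
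one. This sets it apart from Drinfeld centers and from the modular categories of
small quantum groups. As far as we know, no weak Hopf algebra was known to
realize it.

{\bf 2.} We show that the three constructions meet in a single family.
Self-dual dynamical quantum groups exist for {\em every} value of the parameter,
and certain isolated resonant values produce categories of \cite{CEO}.

Let $G$ be a simply connected simple complex group with Lie algebra $\g$ and
Coxeter number $h$. Let $q$ be a primitive $\ell$th root of unity, and $\cT$ the
category of tilting modules over $U_q(\g)$. Throughout we make the following
assumption.
\begin{itemize}
\item[(L)] $\ell$ is odd, and prime to the bad primes of $\g$ and to the determinant
of the Cartan matrix. In type $G_2$, $\ell\ge7$; in types $F_4$ and $E_8$, $\ell>4h$;
in the other types, $\ell\ge h+7$.
\end{itemize}
We prove four results.

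1. Every semisimple element $s\in G$ gives a semisimple module category over $\cT$.
Its simple objects are the points of an alcove for the centralizer of $s$, and its
fusion rules are given by a Kac--Walton formula (Theorem~\ref{fusion}). The
centralizer need not be a Levi subgroup.

2. Every such $s$ gives a finite dimensional self-dual weak Hopf algebra $H_s$,
whose representation category is generated by the image of $\cT$
(Theorem~\ref{main}). Generic $s$ is the case of \cite{EN} with the identity
Belavin--Drinfeld triple, and $s=1$ is the case of \cite{Ha}.

3. If a distinguished nilpotent element $e$ is regular in the centralizer of some $s$,
then $\cC(\g,e,\ell,q)$ is the representation category of a finite dimensional weak
Hopf algebra. When its M\"uger center is Tannakian, its modularization is the
representation category of a self-dual one (Theorem~\ref{orbits}). This covers
infinite series in types $B$ and $C$, and twelve non-regular orbits in the
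exceptional types.

4. There is a finite dimensional self-dual weak Hopf algebra over $\C$ whose
representation category is modular and is not Witt equivalent to any semisimple
category (Corollary~\ref{witt}).

We do not treat other Belavin--Drinfeld triples, and we do not decide whether the
remaining categories $\cC(\g,e,\ell,q)$ come from weak Hopf algebras.

The closest earlier work on the first result concerns $q$ not a root of unity.
There Mudrov \cite{Mu} and Hoshino \cite{Ho} built semisimple module categories
from highest weight modules, Mudrov for non-Levi centralizers as well. At a root of
unity we obtain semisimplicity by discarding negligible morphisms, as in
\cite{AP}, with respect to a modified trace in the spirit of \cite{GPT}.
Localization in codimension one is borrowed from \cite{AJS}. The passage to a
minimal quasitriangular algebra follows an idea of Radford \cite{R}.

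\section{Weak Hopf algebras coming from module categories}

We work over $\C$. For weak Hopf algebras and their quasitriangular structures we
refer to \cite{EN}, \cite{NTV}, and for tensor categories to \cite{EGNO}.

\subsection{Reconstruction}
\label{reconstruction}
In this section $\cT$ is any $\C$-linear additive rigid braided category, with
braiding $c$. Let $\cM$ be a semisimple $\cT$-module category with finitely many
simple objects $X_i$, $i\in I$. Then
$$
\sF(T)=\bigoplus_{i,j}\Hom(X_i,T\otimes X_j)
$$
is a monoidal functor to $\C^I$-bimodules. Let $A$ be the coend of
$\sF(T)^*\otimes\sF(T)$. It is spanned by the matrix coefficients $a=(g,f)$, where
$$
f:X_{i'}\to T\otimes X_i,\qquad g:T\otimes X_j\to X_{j'}.
$$

We use the following form of Tannaka reconstruction \cite{Ha}, \cite{Mc}. The space $A$
is a weak Hopf algebra with base $\C^I$ and bijective antipode $S$. The braiding
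gives a coquasitriangular form $r$ on $A$, with $r(Sa,Sb)=r(a,b)$ and with weak
inverse $\bar r(a,b)=r(Sa,b)$. The functor $\sF$ lifts to a braided functor into
$A$-comodules. If $\cT$ is a finite tensor category and $\sF$ is exact, then $A$ is
finite dimensional and this lift is an equivalence.

For $a=(g,f)$ as above and $\phi:X_i\to T'\otimes X_j$, put
\begin{align}
L^+(a)\phi&=(1\otimes g)(c_{T,T'}\otimes1)(1\otimes\phi)f,\label{Lplus}\\
L^-(a)\phi&=(1\otimes g)(c_{T',T}^{-1}\otimes1)(1\otimes\phi)f.\notag
\end{align}
Extended by zero on the other components, these are operators on $\sF(T')$. We regard
$L^\pm(a)$ as families of operators indexed by all $T'$. Their matrix elements are the
numbers $r(a,b)$ and $\bar r(b,a)$ respectively, where $b$ runs over the matrix
coefficients of $T'$.

\subsection{$K$-matrices and self-duality}

\begin{definition}
A {\em $K$-matrix} on $\cM$ is a natural automorphism $K_{T,X}$ of $T\otimes X$ such that
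\begin{equation}
\label{K}
K_{T,T'\otimes X}=(c_{T',T}\otimes1)(1\otimes K_{T,X})(c_{T,T'}\otimes1).
\end{equation}
\end{definition}

This is one of the axioms of a braided module category \cite{Br}. We call a
finite dimensional quasitriangular weak Hopf algebra $H$ {\em self-dual} if its
$R$-matrix has maximal rank. The $R$-matrix then defines an isomorphism
$H^*\cong H^{op}$ \cite[Section 3.2]{EN}. A functor is {\em surjective} if every
object of its target is a subquotient of an object of its image.

\begin{proposition}
\label{selfdual}
Suppose that $\cM$ is indecomposable and has a $K$-matrix, and that the operators
$L^+(a)$ span a finite dimensional space. Let $J=\ker L^+$. Then $H=(A/J)^*$ is a
self-dual weak Hopf algebra with base $\C^I$. The category $\Rep(H)$ is a finite braided
tensor category, and $\sF$ lifts to a surjective braided functor $\cT\to\Rep(H)$.
\end{proposition}
\begin{proof}
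Let $K$ act on $\sF(T')$ by $\phi\mapsto K_{T',X_j}\phi$. By naturality,
$$
K_{T',X_{j'}}(1\otimes g)=(1\otimes g)K_{T',T\otimes X_j},
$$
so (\ref{K}) gives $KL^-(a)=L^+(a)K$. Hence $J=\ker L^-$. Now $\ker L^+$ is the left
radical of $r$. Since $S$ is bijective, $\ker L^-$ is its right radical. So the two
radicals coincide.

The multiplicativity of $r$ in its two arguments shows that $J$ is an ideal and a
coideal, and $J$ is stable under $S$. Thus $A/J$ is a finite dimensional weak Hopf
algebra with the same base, and $r$ descends to a non-degenerate form on it. This
says that $H$ is self-dual. The lift of $\sF$ is surjective because the matrix
coefficients of the $\sF(T)$ span $A/J$.

It remains to see that the unit object of $\Rep(H)$ is simple. A direct summand of it
has the form $\C^{I_1}$ with $I_1\subset I$. The braiding gives an isomorphism of
bimodules $\C^{I_1}\otimes\sF(T)\cong\sF(T)\otimes\C^{I_1}$. So $\sF(T)$ has no components
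between $I_1$ and its complement, and $I_1$ is empty or equal to $I$.
\end{proof}

\section{Tilting modules and alcoves}

\subsection{Tilting modules}
Let $\Phi$, $W$, $P$, $Q$ be the root system, Weyl group, weight lattice and root lattice of
$\g$. Normalize the invariant form so that short roots have square length $2$, and use it to
identify the Cartan subalgebra with its dual. Put $d_\alpha=(\alpha,\alpha)/2$ and
$\alpha^\vee=\alpha/d_\alpha$. Let $Q^\vee$ and $P^\vee$ be the lattices dual to $P$ and $Q$,
and let $\alpha_0$ be the highest short root.

By (L) we can write
$$
q=e^{\pi i\kappa},\qquad \kappa=p/\ell,
$$
where $p$ is prime to $\ell$ and divisible by twice the determinant of the Cartan matrix.
We set $q^z=e^{\pi i\kappa z}$. Then $p(P,P)\subset2\Z$, so $q^{(\beta,\beta')}$ is an
$\ell$th root of unity for all $\beta,\beta'\in P$.

From now on $\cT$ is the ribbon category of tilting modules over Lusztig's quantum group
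\cite{AP}. Its braiding is given by the $R$-matrix of the small quantum group $u$. We write
$V(\xi)$ and $T(\xi)$ for the Weyl module and the indecomposable tilting module of highest
weight $\xi$, and $T[\beta]$ for weight spaces. Recall that $T(\xi)=V(\xi)$ if
$(\xi+\rho,\alpha_0^\vee)\le\ell$.

In types $G_2$, $F_4$, $E_8$ we call $V(\alpha_0)$ the {\em basic} module. Its non-zero weights
are the short roots, each with multiplicity one. In the other types the basic modules are
the minuscule ones. All basic modules are simple and tilting.

\begin{lemma}
\label{generation}
Every indecomposable tilting module is a direct summand of a tensor product of basic modules.
\end{lemma}
\begin{proof}
By looking at highest weights, it is enough to treat the $T(\omega_i)$ with $\omega_i$ fundamental.

In type $G_2$ the Weyl factors of $V(\omega_1)^{\otimes2}$ have highest weights
$2\omega_1,\omega_2,\omega_1,0$. The ribbon twist acts on the first two by $q^{28}$ and $q^{24}$.
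So $V(\omega_2)$ is not a factor of $T(2\omega_1)$, and $T(\omega_2)$ splits off.

In the other types $\ell\ge h+7$. We show by induction on $|\xi|$ that the lemma holds for
$V(\xi)$ whenever $(\xi,\alpha_0^\vee)\le6$. This includes all fundamental weights. If
$(\xi,\alpha_0^\vee)\le1$, then $\xi$ is minuscule or zero. Otherwise let $\xi'$ be the dominant
conjugate of $\xi-\alpha_0$. Then $|\xi'|<|\xi|$ and $(\xi',\alpha_0^\vee)\le6$. By the PRV
theorem \cite{Ku}, $V(\xi)$ is a Weyl factor of $V(\alpha_0)\otimes V(\xi')$. All Weyl factors
$V(\eta)$ of this product satisfy $(\eta+\rho,\alpha_0^\vee)\le h+7$, so the product is their
direct sum. For the same reason, $V(\alpha_0)$ is a summand of $V\otimes V^*$ for any
non-trivial minuscule $V$.
\end{proof}

\subsection{The alcove of a semisimple element}
Let $s$ lie in the maximal torus of $G$. Write $s=\exp(2\pi ip\lambda)$, and put
$$
\Omega=\lambda+P,\qquad \Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}.
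$$
Then $s=\exp(2\pi ip\nu)$ for every $\nu\in\Omega$, and $\Phi_s$ is the root system of the
centralizer $\g^s$. Let $W_s$, $Q_s$, $\rho_s$, $\rho_s^\vee$ be its Weyl group, root lattice, and
half-sums of positive roots and coroots. Define
$$
\delta(\mu)=\prod_{\alpha>0}\sin\pi\kappa(\mu,\alpha),\qquad
a_{\alpha,n}(\mu)=(\mu,\alpha^\vee)-\frac{n}{\kappa d_\alpha}\quad(\alpha\in\Phi,\ n\in\Z).
$$
Thus $\delta(\mu)=0$ if and only if some $a_{\alpha,n}$ vanishes at $\mu$.

We call $a=a_{\alpha,n}$ an {\em affine root} if it takes integer values on $\Omega$, that is, if
$p(\lambda,\alpha)-n\ell\in pd_\alpha\Z$. It is {\em short} if $\alpha$ is short. Since $\ell$ is
prime to $pd_\alpha$, affine roots with linear part $\alpha^\vee$ exist exactly when
$\alpha\in\Phi_s$, and then they form a coset of $\ell\Z$.

The reflections $s_a(\mu)=\mu-a(\mu)\alpha$ preserve $\Omega$ and permute the affine roots.
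Choose one affine root for each simple root of $\Phi_s$, and let $o\in\lambda+P_{\mathbb R}$ be a
common zero of these. Then the affine roots are the functions $(\mu-o,\alpha^\vee)+k\ell$ with
$\alpha\in\Phi_s$ and $k\in\Z$. Their reflections generate an affine Weyl group
$\widehat W_s\cong W_s\ltimes\ell Q_s$. A fundamental domain for it is the closure of the alcove
$$
C=\{\mu\in\lambda+P_{\mathbb R}\mid 0<(\mu-o,\alpha^\vee)<\ell\ \text{ for all }\alpha\in\Phi_s^+\}.
$$
Put $\Omega^+=\Omega\cap C$. An affine root is {\em positive} if it is positive on $C$.

On $\Omega$, the function $\delta$ is anti-invariant under $\widehat W_s$ and vanishes exactly on
the walls. The function $q^{(\mu,\mu)}$ is invariant, because
$|s_a\mu|^2-|\mu|^2=-2n\,a(\mu)/\kappa$.

For $\mu,\nu\in\Omega^+$ and $T\in\cT$ define
\begin{equation}
\label{KW}
N_{\mu\nu}(T)=\sum_{w\in\widehat W_s}\sgn(w)\dim T[w\mu-\nu],
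\end{equation}
and put
$$
\psi(\nu)=\prod_{\alpha\in\Phi_s^+}\sin\frac{\pi(\nu-o,\alpha^\vee)}{\ell},\qquad
\chi_s(T)=\sum_\beta\dim T[\beta]\,e^{2\pi i(\beta,\rho_s^\vee)/\ell}.
$$

\begin{lemma}
\label{alcove}
\begin{enumerate}
\item[(i)] $\Omega^+$ is not empty. If $\ell>4h$, it contains a point at which all positive affine
roots are at least $4$.
\item[(ii)] For any $\mu,\nu\in\Omega^+$ there is $T$ with $N_{\mu\nu}(T)\ne0$.
\item[(iii)] $\psi$ is positive on $\Omega^+$, and $\sum_{\mu}N_{\mu\nu}(T)\psi(\mu)=\chi_s(T)\psi(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\mu\in\Omega$, the projection of $\mu-o$ to the span of $\Phi_s$ is an integral weight of
$\Phi_s$. Given $k\ge1$, we can add an element of $Q_s$ to make it equal to $k\rho_s+\omega$, where
$\omega$ is minuscule or zero on each simple factor. Then $k\le(\mu-o,\alpha^\vee)\le k(h-1)+1$ for
all $\alpha\in\Phi_s^+$. Take $k=1$ and $k=4$.

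(ii) The tilting characters span $\Z[P]^W$. Since $|w\mu-\nu|>|\mu-\nu|$ for $w\neq1$, the linear
form $N_{\mu\nu}$ takes the value $1$ on the $W$-orbit sum of $\mu-\nu$.

(iii) By the Weyl denominator formula, $\psi(\nu)$ is a non-zero constant multiple of
\begin{equation}
\label{denominator}
\sum_{w\in W_s}\sgn(w)e^{2\pi i(w\rho_s^\vee,\,\nu-o)/\ell}.
\end{equation}
So $\psi$ is anti-invariant under $\widehat W_s$. Therefore the sum in (iii) equals
$\sum_\beta\dim T[\beta]\,\psi(\nu+\beta)$, which is $\chi_s(T)\psi(\nu)$ by (\ref{denominator}).
\end{proof}

Let $\Psi$ be the set of short roots outside $\Phi_s$. Call $\nu\in\Omega^+$ {\em deep} if
$a(\nu)\ge2$ for all short positive affine roots $a$.

\begin{lemma}
\label{paths}
Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $s\ne1$. Every point of $\Omega^+$ is joined to a
deep point by a path in $\Omega^+$ whose steps lie in $\Psi$.
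\end{lemma}
\begin{proof}
In these types the short roots form an irreducible root system which generates $P$. So $\Psi$ is
not empty.

In type $G_2$, if $\Phi_s$ has no short roots then all points are deep. Otherwise
$\Phi_s\subset\{\pm\alpha,\pm\gamma\}$, where $\alpha$ is short and $\gamma$ is long and orthogonal
to $\alpha$. Then $\Psi=\{\frac12(\pm\alpha\pm\gamma)\}$. These steps change the pairings with
$\alpha^\vee$ and $\gamma^\vee$ by $\pm1$ independently, so one step suffices.

Now consider $F_4$ and $E_8$. Every short $\alpha\in\Phi_s$ is a difference of two elements of $\Psi$.
Indeed, if $(\alpha,\beta)\ne0$ for some $\beta\in\Psi$, use $\beta$ and $s_\alpha\beta$. The remaining
short roots of $\Phi_s$ are then orthogonal to all other short roots, so by irreducibility there
are none.

Take $\nu^*\in\Omega^+$ at which all positive affine roots are at least $4$. Among the points joined to
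the given one, let $\nu$ be closest to $\nu^*$, and put $\xi=\nu^*-\nu$. Let $\beta\in\Psi$ maximize
$(\xi,\beta)$.

We claim that $\nu+\beta\in C$. If not, some positive affine root $a$, with linear part $\alpha^\vee$,
has $a(\nu)=1$ and $(\beta,\alpha^\vee)=-1$. Then $(\xi,\alpha)>0$, and
$s_\alpha\beta=\beta+\alpha\in\Psi$ contradicts the choice of $\beta$.

If $(\xi,\beta)\ge2$, then $\nu+\beta$ is closer to $\nu^*$ than $\nu$ is. Hence $|(\xi,\beta')|\le1$ for
all $\beta'\in\Psi$. It follows that $|(\xi,\alpha)|\le2$ for all short $\alpha\in\Phi_s$, so $\nu$ is deep.
\end{proof}

\section{Module categories arising from Verma modules}

In this section $s$ is not central.

\subsection{Deformed Verma modules}
Let $R=\C[[\hbar,x_1,\dots,x_r]]$, where $r$ is the rank of $\g$. Let $\m$ be its maximal ideal and
$\FF$ its field of fractions. Put
$$
x=\sum x_i\omega_i,\qquad \tk=\kappa+\hbar,\qquad v^z=e^{\pi i\tk z}.
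$$
Let $U$ be the $R$-subalgebra of $U_v(\g)$ generated by $E_i,F_i,K_i^{\pm1}$, without divided powers.
For $\nu\in\Omega$, let $M_\nu$ be the Verma module over $U$ with highest weight $\nu-\rho+x$. Its weight
spaces are free $R$-modules of finite rank.

Tilting modules lift to $\C[[\hbar]]$, and so do all morphisms between them, by the vanishing of
extensions between Weyl and dual Weyl modules \cite{AP}. We denote the lifts, extended to $R$, by the
same letters.

The module $T\otimes M_\nu$ has a filtration in which $M_{\nu+\beta}$ occurs $\dim T[\beta]$ times.
Over $\FF$ the modules $M_\mu$ are simple with distinct central characters, so the filtration splits.

Let $\cA$ be the category of direct summands of finite direct sums of modules $T\otimes M_\nu$ with
$\nu\in\Omega^+$. Its morphism spaces are finitely generated over the complete local ring $R$, so $\cA$ is a
Krull--Schmidt category. For $X\in\cA$ we write $[X:M_\mu]$ for the multiplicity of $M_\mu$ over $\FF$.
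For $f\in\End(X)$ we write $f_\mu$ for the induced operator on $\Hom(M_\mu,X)\otimes\FF$.

In the product formula for the $R$-matrix, each term $F_\alpha^n\otimes E_\alpha^n/[n]!$ can be written
with the divided power in either factor. So both braidings between $T$ and $X\in\cA$ are defined over $R$,
and $K_{T,X}=c_{X,T}c_{T,X}$ satisfies (\ref{K}).

We obtain the following natural endomorphisms of the objects of $\cA$.
\begin{itemize}
\item The ribbon twist $\theta$. It satisfies $\theta_{T\otimes X}=K_{T,X}(\theta_T\otimes\theta_X)$ and
acts on $M_\mu$ by $v^{|\mu+x|^2-|\rho|^2}$.
\item For each $T$, the operator $z_T$ which encircles $X$ by a loop labeled $T$. It is a partial quantum
trace of $K_{T,X}$, so it factors through $T^*\otimes T\otimes X$. For a suitable orientation it acts on
$M_\mu$ by
$$
\ch T(v^{2(\mu+x)})=\sum_\beta\dim T[\beta]\,v^{2(\beta,\mu+x)}.
$$
\end{itemize}

Put $\tilde\delta(\mu)=\prod_{\alpha>0}\sin\pi\tk(\mu+x,\alpha)$. Its value modulo $\m$ is $\delta(\mu)$.
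The next formula is well known for generic $q$ (cf.\ \cite{EV2}).

\begin{lemma}
\label{ptr}
Let $\nu\in\Omega$, and let $f$ be an endomorphism of $T\otimes M_\nu$ over $\FF$. Its partial quantum trace
over $T$ is the scalar
$$
\ptr_T(f)=\sum_\mu\frac{\tilde\delta(\mu)}{\tilde\delta(\nu)}\tr f_\mu .
$$
\end{lemma}
\begin{proof}
An intertwiner $M_{\nu+\beta}\to T\otimes M_\nu$ is determined by its leading term in $T[\beta]$. It
depends rationally on $v$ and the $v^{(\nu+x,\alpha_i)}$. So for fixed matrices $f_\mu$ both sides are
rational functions of these variables, and only weight spaces of bounded depth enter into them.

It therefore suffices to check the formula when the highest weight is dominant integral and far from the
walls. There we may replace Verma modules by their finite dimensional quotients, whose quantum dimensions
are proportional to $\tilde\delta$. The formula then compares two computations of the quantum trace of $f$.
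\end{proof}

\begin{lemma}
\label{linkage}
Let $O\subset\Omega$ be a $\widehat W_s$-orbit. The projection of $(T\otimes M_\nu)\otimes\FF$ onto the sum of
its components $M_\mu$, $\mu\in O$, is defined over $R$. If only one $\mu\in O$ occurs, its image is a direct
sum of copies of $M_\mu$.
\end{lemma}
\begin{proof}
We may assume that the weights of $T$ lie in one coset of $Q$. The weight spaces of $T\otimes M_\nu$ are free
and $R$ is normal, so it is enough to work over $R_{\mathfrak p}$ for each prime $\mathfrak p$ of height one.
Let $\mu\in O$ and $\mu'\notin O$ both occur. We show that one of the operators $z_{T'}$, $\theta$ has
eigenvalues on $M_\mu$ and $M_{\mu'}$ which differ modulo $\mathfrak p$. The projection is then a polynomial in
these operators over $R_{\mathfrak p}$, by interpolation.

Suppose that all $z_{T'}$ agree. Then $v^{2(\mu'+x)}$ and $v^{2w(\mu+x)}$ are the same point of the maximal torus
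over $R/\mathfrak p$, for some $w\in W$. Reducing modulo $\m$ gives $\kappa(\mu'-w\mu)\in Q^\vee$. Taking logarithms
then gives
$$
\frac{\hbar}{\tk}(\mu'-w\mu)+(1-w)x\equiv0\pmod{\mathfrak p}.
$$
The components of the left side are linear forms in the coordinates $\hbar/\tk,x_1,\dots,x_r$. As $\mathfrak p$ has
height one, they span a space of dimension at most one. There are two cases.

In the first, $w=s_\alpha$ and $\kappa(\mu'-s_\alpha\mu)=n\alpha^\vee$ for some $n\in\Z$. Then
$\mu'=\mu-a_{\alpha,n}(\mu)\alpha$. Since $\mu'-\mu\in Q$, the function $a_{\alpha,n}$ is an affine root. So
$\mu'\in O$, which was excluded.

In the second, $w=1$ and $\mathfrak p=(\hbar)$. Then the ratio of the two eigenvalues of $\theta$ is a constant times
$q^{2(\mu'-\mu,x)}$ modulo $\mathfrak p$, and this is not $1$.

Finally, the projection preserves the Verma filtration and acts on each factor by $0$ or $1$. An extension of copies
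of a single $M_\mu$ splits, because all its vectors of top weight are singular.
\end{proof}

\subsection{The semisimple quotient}
For $X\in\cA$ and $f\in\End(X)$ put
$$
\st_X(f)=\sum_\mu\tilde\delta(\mu)\tr f_\mu .
$$
An endomorphism of a sum of modules $T\otimes M_\nu$ preserves the Verma filtration ordered by highest weight.
So $f\mapsto f_\mu$ is a homomorphism to matrices over $R$. Hence $\st_X(f)\in R$, and $\st_X(f)\in\m$ if $f$ lies in
the radical of $\End(X)$. Clearly $\st(fg)=\st(gf)$. By Lemma~\ref{ptr},
\begin{equation}
\label{moduletrace}
\st_{T\otimes X}(f)=\st_X(\ptr_Tf).
\end{equation}

Call $f:X\to Y$ {\em negligible} if $\st_X(gf)\in\m$ for all $g:Y\to X$. Let $\cM$ be the quotient of $\cA$ by the ideal of
negligible morphisms.

\begin{proposition}
\label{quotient}
$\cM$ is a semisimple $\cT$-module category with a $K$-matrix. Its simple objects are the indecomposable $X\in\cA$ with
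$\sum_\mu\delta(\mu)[X:M_\mu]\ne0$.
\end{proposition}
\begin{proof}
By (\ref{moduletrace}), negligible morphisms are stable under $T\otimes-$. They include all multiples of elements of $\m$.
So the action of $\cT$ and the $K$-matrix descend to $\cM$.

All morphisms in the radical of $\cA$ are negligible. The endomorphism ring of an indecomposable $X$ is local with residue
field $\C$. So $X$ becomes simple or zero according as $\st_X(1)$ is a unit or not, and there are no non-zero morphisms
between distinct simple objects.
\end{proof}

In particular, the modules $M_\nu$ with $\nu\in\Omega^+$ give distinct simple objects $X_\nu\in\cM$. A summand $M_\mu$ with
$\mu$ on a wall becomes zero.

\subsection{The simple objects}

\begin{lemma}
\label{basic}
If $V$ is basic and $\nu\in\Omega^+$, then $V\otimes X_\nu$ is a direct sum of objects $X_\mu$, $\mu\in\Omega^+$.
\end{lemma}
\begin{proof}
If $V$ is minuscule, then $\nu+\beta$ lies in the closure of $C$ for every weight $\beta$ of $V$. These points lie in distinct
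orbits, and Lemma~\ref{linkage} gives the result.

Now let $\g$ be of type $G_2$, $F_4$ or $E_8$, and $V=V(\alpha_0)$. Call $\nu$ {\em good} if the lemma holds for it. For a short
root $\beta$ and any root $\alpha\ne\pm\beta$ we have $|(\beta,\alpha^\vee)|\le1$. So either $\nu+\beta$ lies in the closure of $C$,
or $\nu+\beta=s_a\nu$ for a short positive affine root $a$ with $a(\nu)=1$. By Lemma~\ref{linkage},
\begin{equation}
\label{split}
V\otimes M_\nu=Y_\nu\oplus\bigoplus_{\beta}M_{\nu+\beta}.
\end{equation}
Here $\beta$ runs over the short roots with $\nu+\beta$ in the closure of $C$, and all factors of $Y_\nu$ lie in the orbit of $\nu$.
If $\nu$ is deep, $Y_\nu$ is a sum of copies of $M_\nu$, so $\nu$ is good. By Lemma~\ref{paths}, it remains to show that if $\nu$ is
good, $\beta\in\Psi$ and $\mu=\nu+\beta\in\Omega^+$, then $\mu$ is good.

Suppose not. Then $Y_\mu$ has a simple summand $Z\in\cM$ which is not of the form $X_{\mu'}$. By (\ref{split}), $Z$ does not occur
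in $V\otimes X_{\mu'}$ for $\mu'\neq\mu$. The object $V\otimes X_\nu$ is a sum of objects $X_{\mu'}$, among which $X_\mu$ occurs once.
Therefore
$$
\Sigma=\Hom_\cM(Z,V\otimes V\otimes X_\nu)=\Hom_\cM(Z,V\otimes X_\mu)\ne0.
$$

Write $\theta_\mu=q^{|\mu|^2-|\rho|^2}$. This number is constant on orbits, so it is the twist of both $X_\mu$ and $Z$. Hence on $\Sigma$
we have
$$
1\otimes K_{V,X_\nu}=\frac{\theta_\mu}{\theta_\nu\theta_V},\qquad K_{V,V\otimes X_\nu}=\frac1{\theta_V}.
$$
By (\ref{K}), $c_{V,V}^2$ acts on $\Sigma$ by the scalar $\theta_\nu/\theta_\mu=q^{-2(\nu,\beta)-2}$. But all eigenvalues of $c_{V,V}^2$ are
$\ell$th roots of unity. So $\beta(s)=q^{2\ell(\nu,\beta)}=1$, which contradicts $\beta\in\Psi$.
\end{proof}

\begin{theorem}
\label{fusion}
The module category $\cM$ is indecomposable. Its simple objects are the $X_\nu$, $\nu\in\Omega^+$, and
$$
\dim\Hom_\cM(X_\mu,T\otimes X_\nu)=N_{\mu\nu}(T).
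$$
\end{theorem}
\begin{proof}
Lemmas~\ref{generation} and \ref{basic} show that there are no other simple objects. For $\mu\in\Omega^+$ put
$$
n_\mu(X)=\sum_{w\in\widehat W_s}\sgn(w)[X:M_{w\mu}].
$$
By Lemma~\ref{linkage}, the factors of an indecomposable $X$ lie in one orbit. If this is the orbit of $\mu$, then
$\st_X(1)\equiv\delta(\mu)n_\mu(X)$ modulo $\m$. If it is not, then $n_\mu(X)=0$. So $n_\mu$ vanishes on the objects that become zero in $\cM$,
and it counts the multiplicity of $X_\mu$. Since $n_\mu(T\otimes M_\nu)=N_{\mu\nu}(T)$, the formula follows. Indecomposability follows from
Lemma~\ref{alcove}(ii).
\end{proof}

For central $s$, the category $\cM$ is by definition the fusion category of \cite{AP} acting on itself, with the double braiding as $K$-matrix.
Theorem~\ref{fusion} is then the usual Kac--Walton formula.

\section{Self-dual weak Hopf algebras at resonant parameters}

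\subsection{Passing to a finite base}
The alcove $C$ is unbounded in the directions orthogonal to $\Phi_s$. Put
$$
\Xi=\ell\,(P\cap\Phi_s^\perp),\qquad I_s=\Omega^+/\Xi .
$$
The set $I_s$ is finite.

For $\xi\in\Xi$, let $\sigma_\xi$ be the continuous $\C[[\hbar]]$-automorphism of $R$ given by $x\mapsto x+(\hbar/\tk)\xi$. Then
$\sigma_\xi\sigma_{\xi'}=\sigma_{\xi+\xi'}$. Since $\kappa(\xi,P)\subset2\Z$, we have
$$
\sigma_\xi\bigl(v^{(\beta,\nu+x)}\bigr)=v^{(\beta,\nu+\xi+x)}\qquad(\beta\in P).
$$
So base change along $\sigma_\xi$ takes $M_\nu$ to $M_{\nu+\xi}$. It commutes with $T\otimes-$ and with the braidings, and it preserves negligible
morphisms.

Thus $\Xi$ acts on $\cM$ by module autoequivalences which preserve the $K$-matrix, and it acts freely on simple objects. Let $\cM_s$ be the orbit
category, with morphism spaces $\bigoplus_{\xi}\Hom_\cM(X,\sigma_\xi Y)$. It is an indecomposable semisimple $\cT$-module category with a $K$-matrix,
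and its simple objects are indexed by $I_s$.

\subsection{Finite dimensionality and self-duality}

\begin{lemma}
\label{finite}
The operators $L^+(a)$ attached to $\cM_s$ span a finite dimensional space.
\end{lemma}
\begin{proof}
For central $s$, the action factors through a full functor to a fusion category, so $A$ itself is finite dimensional. Let $s$ be non-central.

The elements $E_\alpha^\ell,F_\alpha^\ell$ generate a Hopf ideal $\mathcal J$ of $U/\m U$ \cite{DKP}, and $\mathcal J$ annihilates all tilting modules.
For $X\in\cA$, let $\hat X$ be the quotient of $X/\m X$ by $\mathcal J(X/\m X)$. Then $\widehat{T\otimes X}=T\otimes\hat X$. The baby Verma module
$\hat M_\nu$ is non-zero and finite dimensional. It depends only on the class $i\in I_s$ of $\nu$, and we denote it by $Z_i$. The action of $\Xi$ does
not change the reduction $\hat f$ of a morphism $f$.

A morphism $M_\mu\to M_{\mu'}$ is zero if $\mu\ne\mu'$, and a scalar otherwise. So it gives the same scalar in $\cM_s$ as on baby Verma modules. Hence the
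matrix elements of (\ref{Lplus}) can be computed by lifting all morphisms to $\cA$ and applying $X\mapsto\hat X$.

Let $a=(g,f)$, and let $\sum_k y_k'\otimes y_k\in u\otimes u$ be the $R$-matrix. Write $\hat f=\sum_m t_m\otimes f_m$ and $\hat g(t\otimes z)=g_t(z)$, where
$t_m,t\in T$ and the maps $f_m:Z_{i'}\to Z_i$ and $g_t:Z_j\to Z_{j'}$ are linear. The reduction of $L^+(a)\phi$ is
$$
\sum_{k,m}(y_k\otimes g_{y'_kt_m})\,\hat\phi\,f_m .
$$
So $L^+(a)$ is determined linearly, on all $\sF(T')$ at once, by the element
$$
\sum_{k,m}y_k\otimes g_{y_k't_m}\otimes f_m\in u\otimes\Hom_\C(Z_j,Z_{j'})\otimes\Hom_\C(Z_{i'},Z_i).
$$
This space is finite dimensional, and there are finitely many choices of $i,i',j,j'$.
\end{proof}

\begin{theorem}
\label{main}
For every semisimple $s\in G$ there is a finite dimensional self-dual weak Hopf algebra $H_s$ with base $\C^{I_s}$, and a surjective braided functor
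$\sF_s:\cT\to\Rep(H_s)$ to the finite tensor category $\Rep(H_s)$. The $(\mu,\nu)$-component of the $\C^{I_s}$-bimodule $\sF_s(T)$ has dimension
$\sum_{\xi\in\Xi}N_{\mu+\xi,\nu}(T)$. Moreover,
$$
\FPdim\sF_s(T)=\chi_s(T)=\tr_T\exp(\pi i\sh/\ell),
$$
where $\sh=2\rho_s^\vee$ is the semisimple element of a principal $\mathfrak{sl}_2$-triple of $\g^s$.
\end{theorem}
\begin{proof}
Conjugate $s$ into the maximal torus and apply Proposition~\ref{selfdual} to $\cM_s$, using Theorem~\ref{fusion} and Lemma~\ref{finite}. The function $\psi$
is invariant under $\Xi$. By Lemma~\ref{alcove}(iii), it is a positive eigenvector of the matrix by which $\sF_s(T)$ acts on $\cM_s$. Its eigenvalue
$\chi_s(T)$ is therefore the Frobenius--Perron dimension.
\end{proof}

\begin{remark}
For regular $s$ there are no walls and $I_s=\Omega/\ell P$. Nothing is discarded except the deformation parameters, and we recover the exchange construction of
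\cite{EV1}. For generic $s$, its twist solves the ABRR equation used in \cite{EN}. For $s=1$, $H_s$ is the face algebra of \cite{Ha}. We do not use these
comparisons below.
\end{remark}

\section{The case of a distinguished nilpotent element}

\subsection{The kernel of $\sF_s$}
For a $U_q(\g)$-module $V$, let $\supp V$ be its support variety over $u$. It is a closed $G$-stable subset of the nilpotent cone. Let $\langle T\rangle$ be the class
of direct summands of the modules $T'\otimes T$, $T'\in\cT$. We use three known results.

\begin{enumerate}
\item[(a)] \cite[Theorem 6.1]{O2} Suppose that $\{\alpha\mid(\xi+\rho,\alpha^\vee)\in\ell\Z\}$ is conjugate to the root system of a Levi subalgebra $\mathfrak l$. Then
$\supp V(\xi)$ is the closure of the Richardson orbit of $\mathfrak l$.
\item[(b)] \cite{O1}, \cite{B1}, \cite{B2} An indecomposable tilting module $T'$ lies in $\langle T\rangle$ if and only if $\supp T'\subset\supp T$.
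\item[(c)] \cite[Sections 2 and 5]{CEO}, see also \cite[Section 2.3]{OU}. The kernel of a linear monoidal functor from $\cT$ to a tensor category is a prime tensor ideal.
A prime tensor ideal of $\cT$ is the largest tensor ideal containing the same identity morphisms. Let $\mathcal I_e$ be the prime ideal which contains $1_T$ exactly when
$e\notin\supp T$. If $e$ is distinguished, then $\cT/\mathcal I_e$ has an abelian envelope $\cC(\g,e,\ell,q)$. This is a finite braided tensor category whose projective
objects are images of tilting modules.
\end{enumerate}
In \cite{CEO} the ideal $\mathcal I_e$ is described by cells of the affine Weyl group. The description by supports follows from \cite{B1}.

\begin{proposition}
\label{kernel}
Suppose that a regular nilpotent element $e$ of $\g^s$ is distinguished in $\g$. Then $\sF_s(T)\ne0$ if and only if $e\in\supp T$.
\end{proposition}
\begin{proof}
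Distinguished elements are even. Hence $\rho_s^\vee=\sh/2$ lies in $P^\vee$, and $Ge$ is the Richardson orbit of the Levi subalgebra $\g^{\sh}$. The labels of the weighted
Dynkin diagram of $e$ are at most $2$, so $|(\alpha,\rho_s^\vee)|\le h-1<\ell$ for all $\alpha\in\Phi$.

Both $p$ and the index of $P$ in $P^\vee$ are prime to $\ell$. So there are $\mu_0\in P$ and $\eta\in P^\vee$ with
$$
\kappa\mu_0=\rho_s^\vee/\ell+\eta .
$$
Then $(\mu_0,\alpha^\vee)\in\ell\Z$ if and only if $(\alpha,\sh)=0$.

Let $\mathcal B$ be the set of modules $T(\xi)$ with $\xi+\rho\in W\mu_0+\ell P$. By the linkage principle, the highest weights of their Weyl factors satisfy the same
condition. The characters of $\mathcal B$ have the same span as the characters of the Weyl modules satisfying it. By (a), all these Weyl modules have support $\overline{Ge}$.
So all members of $\mathcal B$ have support inside $\overline{Ge}$. Equality holds for a member with minimal highest weight, since it is a Weyl module.

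Let $T$ be indecomposable with $\sF_s(T)\ne0$. Then $\chi_s(T)\ne0$ by Theorem~\ref{main}. On each Weyl factor of a module $T'\in\mathcal B$, the operator $z_T$ acts by
$\ch T(q^{2\mu_0})$. The weights of $T$ lie in one coset of $Q$, so this number is $\chi_s(T)$ times a root of unity. Thus $z_T$ is invertible on $T'$, and
$T'\in\langle T\rangle$. By (b), $e\in\supp T$.

Conversely, let $e\in\supp T$. By (b), $\mathcal B\subset\langle T\rangle$. So it suffices to find $T'\in\mathcal B$ with $\sF_s(T')\neq0$. Fix $\nu\in\Omega^+$, and for
$\gamma\in P$ consider
$$
D(\gamma)=\sum_{w\in W}\sgn(w)q^{2(w(\mu_0+\ell\gamma),\nu)}
=\sum_{w\in W}\sgn(w)q^{2(w\mu_0,\nu)}\,\gamma(w^{-1}s).
$$
As $G$ is simply connected, the stabilizer of $s$ in $W$ is $W_s$. So the coefficient of the character $\gamma\mapsto\gamma(s)$ in $D$ is
$\sum_{w\in W_s}\sgn(w)q^{2(w\mu_0,\nu)}$.

For $\alpha\in\Phi_s$, both $\kappa(\alpha,o)$ and $(\alpha^\vee,\nu-o)$ are integers. For $w\in W_s$, the vector $w\mu_0-\mu_0$ lies in $Q_s$, and $w\eta-\eta$ lies in the
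coroot lattice of $\Phi_s$. Therefore
$$
q^{2(w\mu_0-\mu_0,\nu)}=e^{2\pi i(w\rho_s^\vee-\rho_s^\vee,\,\nu-o)/\ell}.
$$
By (\ref{denominator}), the coefficient above is a non-zero multiple of $\psi(\nu)$. Distinct characters of $P$ are linearly independent, so $D(\gamma)\ne0$ for some $\gamma$.

Since $\delta(\nu)\ne0$, the Weyl character formula now gives $T'\in\mathcal B$ with $\ch T'(q^{2\nu})\ne0$. Then $z_{T'}$ is non-zero on $X_\nu$. It factors through
$T'^*\otimes T'\otimes X_\nu$, so $\sF_s(T')\ne0$.
\end{proof}

\subsection{Weak Hopf algebras for the categories $\cC(\g,e,\ell,q)$}

\begin{theorem}
\label{orbits}
Let $e\in\g$ be a distinguished nilpotent element which is regular in $\g^s$, and put $\cC=\cC(\g,e,\ell,q)$.
\begin{enumerate}
\item[(i)] $\sF_s$ extends to a surjective braided tensor functor $\cC\to\Rep(H_s)$.
\item[(ii)] $\cC$ is the representation category of a finite dimensional quasitriangular weak Hopf algebra with base $\C^{I_s}$.
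\item[(iii)] If the M\"uger center of $\cC$ is Tannakian, then the modularization $\bar\cC$ of $\cC$ is the representation category of a finite dimensional self-dual weak
Hopf algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{kernel} and (c), the kernel of $\sF_s$ is $\mathcal I_e$. The universal property of the abelian envelope gives an exact tensor functor $\cC\to\Rep(H_s)$.
It is braided, because every object of $\cC$ is a quotient of a tilting module. This proves (i). It also makes $\cM_s$ a semisimple $\cC$-module category, so (ii) follows
from Section~\ref{reconstruction}.

For (iii), let $\mathcal O$ be the regular algebra of the M\"uger center, so that $\bar\cC$ is the category of $\mathcal O$-modules in $\cC$. Since $\mathcal O$ is separable,
the $\mathcal O$-modules in $\cM_s$ form a semisimple $\bar\cC$-module category with finitely many simple objects. Let $\mathcal N$ be an indecomposable summand of it. Projective
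objects of $\bar\cC$ are summands of images of tilting modules, so $\mathcal N$ is indecomposable over $\cT$ as well.

Both sides of (\ref{K}) are natural in $T'\in\cC$. So (\ref{K}) holds for all quotients of tilting modules, and in particular for $T'=\mathcal O$. Since
$c_{T,\mathcal O}c_{\mathcal O,T}=1$, it follows that $K_{T,X}$ is $\mathcal O$-linear whenever $X$ is an $\mathcal O$-module. Thus $\mathcal N$ has a $K$-matrix as a
$\cT$-module category.

Let $A$ and $A'$ be the coends of the actions of $\cT$ and $\bar\cC$ on $\mathcal N$. Then $A'$ is finite dimensional, and its comodules form $\bar\cC$. The natural map $A\to A'$
respects the forms $r$. It is surjective, because $A'$ is spanned by the matrix coefficients of projective objects. So $L^+$ factors through $A'$. Proposition~\ref{selfdual} now
gives a self-dual weak Hopf algebra $H$ whose dual is a quotient of $A'$. Hence we have a surjective braided tensor functor $\Theta:\bar\cC\to\Rep(H)$.

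Let $\Theta^\vee$ be its right adjoint. The isomorphism $\Theta^\vee(\mathbf 1)\otimes Y\cong\Theta^\vee\Theta(Y)$ is induced by the counit of the adjunction, so it is compatible
with the braidings. Hence $\Theta^\vee(\mathbf 1)$ lies in the M\"uger center of $\bar\cC$, which is trivial. As $\Hom(\mathbf 1,\Theta^\vee(\mathbf 1))=\C$, we get
$\Theta^\vee(\mathbf 1)=\mathbf 1$. So the two categories have the same Frobenius--Perron dimension, and the surjective functor $\Theta$ is an equivalence
\cite[Sections 6.2 and 6.3]{EGNO}.
\end{proof}

\begin{example}
Besides the regular orbits, Theorem~\ref{orbits} applies to the following ones (see \cite{S} for the exceptional types). In type $B$ it applies to the partitions $(a,b,1)$ with
$a>b>1$ odd, and in type $C$ to the partitions $(a,b)$ with $a>b>0$ even. In the exceptional types it applies to the orbits below.
$$
\begin{array}{c|c||c|c||c|c}
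e&\g^s&e&\g^s&e&\g^s\\ \hline
G_2(a_1)&A_2&E_6(a_3)&A_5+A_1&E_8(a_4)&D_8\\
F_4(a_1)&B_4&E_7(a_3)&D_6+A_1&E_8(b_5)&E_6+A_2\\
F_4(a_2)&C_3+A_1&E_7(a_5)&A_5+A_2&E_8(a_6)&A_8\\
F_4(a_3)&A_2+\tilde A_2&E_8(a_3)&E_7+A_1&E_8(a_7)&A_4+A_4
\end{array}
$$
\end{example}

\subsection{Type $G_2$ at a seventh root of unity}
Let $\g$ be of type $G_2$ and $\ell=7$, and let $s$ be an element of order $3$ with centralizer $SL_3$. The regular nilpotent element of $\mathfrak{sl}_3$ is the subregular
element $G_2(a_1)$ of $\g$. The set $I_s$ consists of the $15$ dominant weights of $SL_3$ of level at most $4$.

Let $\mathsf A$ be the fusion matrix of the vector representation of $SL_3$ at this level. By (\ref{KW}), the $7$-dimensional tilting module acts on $\cM_s$ by the matrix
$1+\mathsf A+\mathsf A^t$. So $\cC(G_2,G_2(a_1),7,q)$ is the representation category of a weak Hopf algebra with base $\C^{15}$.

Ostrik and Utiralova proved that the M\"uger center of this category is $\Rep(S_3)$. They also proved that its modularization has $17$ simple objects, has no non-trivial commutative
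exact algebras, and is not Witt equivalent to any semisimple category \cite[Theorems 1.3--1.5]{OU}. Theorem~\ref{orbits}(iii) therefore gives the following.

\begin{corollary}
\label{witt}
There is a finite dimensional self-dual weak Hopf algebra $H$ over $\C$, with $17$ simple modules, such that $\Rep(H)$ is modular, completely anisotropic, and not Witt equivalent to
any semisimple category.
\end{corollary}

\end{document}
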